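# Non-perturbative hs(λ) Black Holes and Their Quasi Normal Modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the highest weight black holes of 3D $hs(\lambda)\times hs(\lambda)$ gravity, $0<\lambda<1$, at finite higher spin chemical potentials. The connection is treated as a Schrödinger operator, which turns thermal periodicity of the scalar correlators into an inverse spectral problem. Among real analytic connections a solution exists if and only if the highest chemical potential has even spin and is positive, and it is then unique. We find in closed form its free energy, its boundary two-point function and all its quasi normal modes. For a spin 4 chemical potential the relaxation rate stops growing above a critical temperature. We also compare with the known perturbative results.

## 1 Introduction

The return of a black hole to equilibrium is governed by its quasi normal modes (QNM). In AdS they are the poles of the thermal two-point function of the dual theory [1]. For the BTZ black hole they are known exactly, and the lowest one gives a relaxation rate $2\pi\Delta T$ for an operator of dimension $\Delta$.

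The 3D higher spin theory [2] couples a scalar with $\Delta=1\pm\lambda$ to flat $hs(\lambda)\times hs(\lambda)$ connections. Its black holes [3–5] are written in highest weight gauge, where charges and boundary correlators can be read off. They carry infinitely many charges, constrained by infinitely many holonomy conditions.

Cabo-Bizet, Gava, Giraldo-Rivera and Narain [6] found the exact QNM of connections that are polynomial in the BTZ one. They related these backgrounds to the highest weight black holes perturbatively in the spin 3 chemical potential. They left open the determination of the charges and the non-perturbative QNM of highest weight black holes.

The other results we know of at generic $\lambda$ and nonzero temperature are perturbative. The spin 3 partition function is known through order 18, and resummations exist at $\lambda=0,1,\infty$ [4, 7]. The scalar correlator is known at first order [8], second order [9] and fifth order [10]. Relaxation rates were studied perturbatively in [11]. For $sl(N)$ there are exact matrix formulas, but their continuation to $hs(\lambda)$ has been available only order by order [12].

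Here we solve the problem at finite chemical potentials, for any finite number of them and every $0<\lambda<1$. The main results are:

- the existence and uniqueness statement of section 3.1, with all the charges given by (2.10) and the free energy by (2.11);
- the two-point function (4.1) and its QNM (4.5).

Two definitions enter. For the boundary correlator we use the standard formula of [8, 9, 12] in a unitary representation, and we prove that at equal times this gives the convergent sum of the series obtained from $sl(N)$. As the non-perturbative smoothness condition we use the KMS property of this correlator, and we prove that it implies all the holonomy conditions.

The representation is that of conformal quantum mechanics [13], and the reconstruction method is due to Gelfand and Levitan [14]. Our formula (3.6) is related to the trace formulas of [15] and to the reduction of "matrices of complex size" in [16].

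Section 2 introduces the connections and solves the holonomy conditions. Section 3 reduces the scalar correlator to a second order equation and solves the KMS condition. Section 4 contains the QNM, an example and the comparison with earlier work. The existence proof is in appendix B.

## 2 Black holes in the highest weight gauge

We gauge away the radial dependence and describe the unbarred sector. The barred one is treated in the same way. The connections of interest are

$$A_t=iP(H),\qquad A_\phi=iQ(H),\qquad iH=V^2_1+\sum_{s\ge2}W_s\,V^s_{1-s},\tag{2.1}$$

where the $W_s$ are the charges and $P,Q$ are real polynomials. We write

$$P(E)=\mu_1+E+\sum_{s=3}^{d+1}\mu_sE^{s-1},\qquad \varepsilon(E)=\beta P(E),\tag{2.2}$$

with $d=\deg P$ and $\beta=1/T$. The $\mu_{s\ge3}$ are the chemical potentials. The constant $\mu_1$, which subtracts the trace, is an unknown.

The choice $Q=E$ is the canonical gauge of [5], and $Q=2E-P$ is the gauge of [3, 4]. The backgrounds of [6] have, up to normalisation, $P=E$ and a nonlinear $Q$.

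Let $\nu=\pm\lambda$ and $\Delta=2h=1+\nu$. On $L^2(\mathbb R_+,x^\nu dx)$ the algebra is represented by

$$V^2_{-1}=ix,\qquad V^2_0=x\partial_x+h,\qquad V^2_1=iK,\qquad K=-x\partial_x^2-(1+\nu)\partial_x .\tag{2.3}$$

Since $V^s_{1-s}=(V^2_{-1})^{s-1}$,

$$H=K+U(x),\qquad U(x)=\sum_{s\ge2}i^{s-2}W_s\,x^{s-1}.\tag{2.4}$$

With $x=r^2/4$ this is unitarily equivalent to $-\partial_r^2+(\lambda^2-\frac14)/r^2+U$. Thus the generating function of the charges is a Schrödinger potential.

We call the connection *admissible* if $U$ extends to a real analytic, real valued function on $\mathbb R$. Reality of $U,P,Q$ makes $A$ anti-Hermitian. This is also the real form selected by a real chemical potential in [4], whose spin 3 normalisation $\sqrt{20/(\lambda^2-4)}$ is imaginary for $\lambda<1$. The BTZ black hole has $U=-\pi^2T^2x$.

The charges are encoded in the traces ${\rm tr}\,H^n$, which obey a simple recursion. Given a function $f(x)$, let $w(x)=\frac12\int_0^1f(xu)u^{-1/2}du$, so that $w+2xw'=f$. Then

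$$\big[H,\tfrac12\{w,V^2_0\}\big]=\tfrac12\{f,H\}-Rf,\qquad Rf\equiv Uf+xU'w-\tfrac12\partial_x\big((x\partial_x)^2-\lambda^2\big)w .\tag{2.5}$$

Indeed, both sides are symmetric second order operators with the same leading coefficient, and they agree on the constant function. Multiplying by $H^n$ and taking the trace gives ${\rm tr}(H^{n+1}f)={\rm tr}(H^nRf)$. As ${\rm tr}\,f=f(0)$,

$${\rm tr}\,H^n=(R^n1)(0).\tag{2.6}$$

In particular ${\rm tr}\,H^s$ equals $s\,i^{s-2}W_s\prod_{j=1}^{s-1}\frac{j(\lambda^2-j^2)}{4j+2}$ plus a polynomial in the lower charges. The traces therefore determine the charges one after another.

The holonomy conditions [3, 4] require $\varepsilon(H)$ to have the same traces as in BTZ, where ${\rm tr}\,e^{s\varepsilon(H)}=\sin(\pi\lambda s)/(\lambda\sin\pi s)$ [7]. This is the Laplace transform of the probability measure $d\sigma_0$ with

$$\sigma_0(y)=\frac{\arg(1+e^{i\pi\lambda+y})}{\pi\lambda},\qquad \sigma_0'(y)=\frac{\sin\pi\lambda}{2\pi\lambda\,(\cosh y+\cos\pi\lambda)} .\tag{2.7}$$

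Weights of this type are known to represent traces on such algebras [17]. The function $\sigma_0(-y)=1-\sigma_0(y)$ is also the occupation number of large $N$ Chern–Simons matter [18]. The conditions now read

$${\rm tr}\,\varepsilon(H)^n=\int y^n\,d\sigma_0(y),\qquad n=1,2,\dots\tag{2.8}$$

As a formal series in the chemical potentials, $\varepsilon$ has an inverse function $e(y)$ with polynomial coefficients. Hence (2.8) is solved to all orders by

$${\rm tr}\,H^n=\int e(y)^n\,d\sigma_0(y),\tag{2.9}$$

with $\mu_1$ fixed by ${\rm tr}\,H=0$.

Suppose now that $P$ has odd degree and positive leading coefficient, and put $\sigma(E)=\sigma_0(\varepsilon(E))$. Then

$${\rm tr}\,H^n=\int_{\mathbb R}E^n\,d\sigma(E)\tag{2.10}$$

solves (2.8) exactly. This follows from the substitution $y=\varepsilon(E)$, which does not require $P$ to be monotonic.

If $\theta$ is the step function, $\int E\,d\sigma=\int(\theta-\sigma)dE$. This decreases strictly from $+\infty$ to $-\infty$ as $\mu_1$ grows. So ${\rm tr}\,H=0$ fixes $\mu_1$ uniquely, and (2.8) with $n=1$ says that $A_t$ is traceless.

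The thermodynamics follows at once. In canonical gauge, with $\phi\sim\phi+2\pi$, the entropy and energy of one chirality are [5, 19]

$$S=\kappa\,{\rm tr}\big(H\varepsilon(H)\big),\qquad \beta\mathcal E=\kappa\,{\rm tr}\int_0^H\varepsilon(E)\,dE .$$

Matching Cardy's formula for BTZ at central charge $c$ gives $\kappa=c/(1-\lambda^2)$. By (2.10), $\log Z=S-\beta\mathcal E=\kappa\int E\varepsilon'(E)(\theta-\sigma)\,dE$. One more integration by parts yields

$$\log Z=\frac{c}{1-\lambda^2}\int_0^\infty\!\Big[\Phi\big(-\varepsilon(E)\big)+\Phi\big(\varepsilon(-E)\big)\Big]dE,\qquad \Phi(y)=-\frac{{\rm Im\,Li}_2(-e^{i\pi\lambda+y})}{\pi\lambda}.\tag{2.11}$$

Here we used $\Phi'=\sigma_0$ and $\Phi(y)-\Phi(-y)=y$.

At finite chemical potentials, (2.8) constrains only one trace in every $d$, so it has many solutions besides (2.10). The scalar field will select (2.10) among them.

## 3 Equations for fluctuations

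The master field obeys $dC+\mathcal A\star C-C\star\bar{\mathcal A}=0$. The resulting boundary two-point function factorises as $G=g\,\bar g$, where [8, 9, 12]

$$g(t,\phi)=\langle-{\rm hw}|\,e^{-tA_t-\phi A_\phi}\,|{\rm hw}\rangle\tag{3.1}$$

and both the bra and the ket are annihilated by $V^2_{-1}$. In the representation (2.3) they are delta functions at $x=0$. So however many charges are turned on, we only have to solve the second order equation

$$(K+U)\chi=z\chi .\tag{3.2}$$

Let $\chi_\nu(z,x)$ be the solution that is analytic at $x=0$, with $\chi_\nu(z,0)=1$. Let $d\varrho_\nu$ be the spectral measure of $H$ with respect to these eigenfunctions. Then (3.1) and its barred partner become

$$g=\int d\varrho_\nu(E)\,e^{-itP(E)-i\phi Q(E)},\qquad \bar g=\int d\bar\varrho_\nu(\bar E)\,e^{-it\bar P(\bar E)+i\phi\bar Q(\bar E)} .\tag{3.3}$$

If $H$ needs a self-adjoint boundary condition at infinity, we allow any choice, the same for both signs of $\nu$. None will be needed for the black holes.

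The second solution of (3.2) is $x^{-\nu}\chi_{-\nu}$. For non-real $z$, the Weyl function $m_\nu(z)$ is defined by requiring that

$$\psi=\nu^{-1}x^{-\nu}\chi_{-\nu}+m_\nu\chi_\nu$$

be square integrable and obey the condition at infinity. The standard Weyl identities are

$$m_\nu'=\int\psi^2x^\nu dx,\qquad {\rm Im}\,m_\nu={\rm Im}\,z\int|\psi|^2x^\nu dx,\qquad d\varrho_\nu=\tfrac1\pi{\rm Im}\,m_\nu(E+i0)\,dE .\tag{3.4}$$

Multiplication by $x^\nu$ exchanges the two signs of $\nu$, so $m_\lambda m_{-\lambda}=-\lambda^{-2}$. Both quantisations are therefore described by a single function $\Lambda$:

$$m_\nu(z)=\frac{\Gamma(-\nu)}{\Gamma(1+\nu)}\,e^{\nu\Lambda(z)},\qquad -\pi<\lambda\,{\rm Im}\,\Lambda<0\quad\text{for }{\rm Im}\,z>0 .\tag{3.5}$$

For $U=0$ the solutions are Bessel functions and $\Lambda=\log(-z)$. In general $\Lambda$ plays the role of ${\rm tr}\log(H-z)$:

- For every admissible connection, as $z\to i\infty$,

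$$\Lambda(z)\sim\log(-z)-\sum_{n\ge1}\frac{{\rm tr}\,H^n}{n\,z^n}.\tag{3.6}$$

To prove this, take $\nu=\lambda$. By fact (F2) of appendix A we may cut $U$ off smoothly at large $x$. Then $\psi$ decays faster than any power. Consider the smooth functions $f$ for which every $(1+x)^nf^{(n)}$ is bounded. This class is preserved by $R$. Applied to $\psi$, the identity (2.5) gives

$$(H-z)\zeta=(zf-Rf)\psi,\qquad \zeta=xw\psi'+\tfrac12(\lambda w-xw')\psi .$$

Multiply by $\psi x^\lambda$ and integrate. The left side becomes $x^{1+\lambda}(\psi\zeta'-\psi'\zeta)$ evaluated at $x=0$. Only the terms $\psi\simeq x^{-\lambda}/\lambda+m_\lambda$ and $\zeta\simeq\frac12f(0)(\lambda m_\lambda-x^{-\lambda})$ contribute, and they give $\lambda m_\lambda f(0)$. Thus

$$J[f]\equiv\frac1{\lambda m_\lambda}\int f\psi^2x^\lambda dx\qquad\text{obeys}\qquad zJ[f]=f(0)+J[Rf].$$

By (3.4), $J[1]=\Lambda'$ and $|J[f]|\le\sup|f|/(\lambda\,{\rm Im}\,z)$. Iterating and using (2.6), we get

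$$\Lambda'(z)=\sum_{n<N}\frac{{\rm tr}\,H^n}{z^{n+1}}+O(|z|^{-N-1}).$$

Integration, with the constant fixed by (F1), proves (3.6).

### 3.1 Solving the KMS condition

The conjugate scalar sees the connection with $V^s_m\to(-1)^sV^s_m$. This replaces $U,P,Q$ by

$$U^c(x)=-U(-x),\qquad P^c(E)=-P(-E),\qquad Q^c(E)=-Q(-E).$$

The two halves of the $x$ axis thus describe the particle and the antiparticle.

A probe detects trivial holonomy through the thermal periodicity of its propagator [8]. In real time this is the KMS condition $g(t-i\beta,\phi)=g^c(-t,-\phi)$, which we impose in the spectral form

$$d\varrho_\nu(E)=e^{\varepsilon(E)}\,d\varrho^c_\nu(-E),\qquad \nu=\pm\lambda .\tag{3.7}$$

Both signs are required because smoothness of the background should not depend on the quantisation of the probe. Our main result is the following.

- Fix $0<\lambda<1$, $\beta>0$ and real $\mu_3,\dots,\mu_{d+1}$. An admissible connection obeying (3.7) exists if and only if $P$ has odd degree and positive leading coefficient. In that case $U$ and $\mu_1$ are unique, $U$ is meromorphic on $\mathbb C$, and

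$$\Lambda(z)=\int\log(E-z)\,d\sigma(E).\tag{3.8}$$

The charges are given by (2.10), so all the holonomy conditions hold.

We prove necessity and uniqueness here. Assume (3.7), and set $D(z)=e^{\lambda\Lambda(z)}$ and $\tilde D(z)=e^{\lambda\Lambda^c(-z)}$. By (3.4), condition (3.7) says that the two functions

$$X_\pm=D^{\pm1}+e^{\varepsilon}\tilde D^{\pm1}$$

have no jump across the real axis, in the sense of distributions. They are therefore entire, and real on $\mathbb R$. With $q=\tilde D/D$,

$$X_+X_-=1+e^{2\varepsilon}+e^\varepsilon(q+q^{-1}),$$

so $q+q^{-1}$ is entire as well.

Weyl functions preserve the upper half plane, hence are bounded by $C(1+|z|^2)/|{\rm Im}\,z|$. It follows that

$$|q+q^{-1}|\le C\,(1+|z|^2)^2/|{\rm Im}\,z|^2 .$$

An entire function with this bound is a polynomial. To see this, multiply by $(z^2-a^2)^2$ and use the maximum principle on $|z|=a$, where $|z^2-a^2|=2a|{\rm Im}\,z|$.

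By (F1), $q\to e^{i\pi\lambda}$ as $z\to i\infty$. The polynomial is thus constant, and $q=e^{i\pi\lambda}$ throughout the upper half plane. There we obtain

$$D=\frac{X_+}{1+e^{i\pi\lambda+\varepsilon}} .$$

On the real axis $X_+X_-=|1+e^{i\pi\lambda+\varepsilon}|^2>0$, so $X_+$ is real and nonzero. Together with (3.5) this gives ${\rm Im}\,\Lambda(E+i0)=-\pi\sigma(E)$, where again $\sigma=\sigma_0\circ\varepsilon$. Since ${\rm Im}\,\Lambda$ is bounded and harmonic,

$$\Lambda(z)={\rm const}-\int\Big(\frac1{E-z}-\frac E{1+E^2}\Big)\sigma(E)\,dE .$$

Consequently ${\rm Re}\,\Lambda(iy)=[\sigma(+\infty)-\sigma(-\infty)]\log y+O(1)$. By (F1) the bracket must equal 1, which means that $\varepsilon(E)\to\pm\infty$ as $E\to\pm\infty$. This is the stated condition on $P$.

Fact (F1) also fixes the constant and gives (3.8). Comparison with (3.6) then gives (2.10), which determines $\mu_1$ and all the Taylor coefficients of $U$. This proves uniqueness.

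Conversely, appendix B constructs an admissible $U$ for which $\Lambda$ is (3.8) and $\Lambda^c$ is the same expression with $\varepsilon^c(E)=-\varepsilon(-E)$. From (3.4) and (3.5) its spectral density is

$$\varrho_\nu(E)=\frac{e^{\nu\,{\rm Re}\Lambda(E)}}{\Gamma(1+\nu)^2}\,\frac{\sin\pi\nu\sigma(E)}{\sin\pi\nu}=\frac{e^{\nu\,{\rm Re}\Lambda(E)}}{\Gamma(1+\nu)^2}\,\frac{e^{\varepsilon(E)/2}}{\sqrt{2\cosh\varepsilon(E)+2\cos\pi\lambda}} .\tag{3.9}$$

Since ${\rm Re}\,\Lambda^c(-E)={\rm Re}\,\Lambda(E)$, condition (3.7) holds. This completes the proof.

In particular, the black hole of [4], with only a real $\mu_3\neq0$, exists to all orders but has no admissible completion obeying (3.7). Adding any $\mu_4>0$ produces exactly one.

## 4 QNM and boundary 2-point functions

On the real axis, $e^{\nu\Lambda(E-i0)}$ and $e^{i\pi\nu}+e^{-\varepsilon(E)}$ both have phase $\pi\nu\sigma(E)$. So (3.9) continues to the lower half plane as

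$$\boxed{\ \varrho_\nu(E)=\frac{1}{\Gamma(1+\nu)^2}\;\frac{\exp\big(\nu\int\log(E'-E)\,d\sigma(E')\big)}{e^{i\pi\nu}+e^{-\beta P(E)}}\ },\qquad {\rm Im}\,E<0,\tag{4.1}$$

and to the upper half plane by reflection. Together with (3.3), this is the exact two-point function.

The numerator is analytic and never vanishes. Hence $\varrho_\nu$ is meromorphic and has no zeros, a property found in [20] for ordinary holographic correlators. Its poles in the lower half plane are precisely the solutions of

$$P(E_*)=-2\pi iT\,(h+n),\qquad n\in\mathbb Z,\qquad {\rm Im}\,E_*<0 .\tag{4.2}$$

For BTZ only $n\ge0$ occurs. For $d\ge3$ negative $n$ occur too, and the poles form $d$ towers, asymptotic to the directions in which $E^d$ is imaginary.

We can now check that nothing was added to (3.1) by our choice of representation. Define $M_j$ by the formal series $\exp\big(\nu\,{\rm tr}\log(1-H/z)\big)=\sum_jM_jz^{-j}$. Appendix C shows that

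$$\int e^{-sE}\varrho_\nu(E)\,dE=\frac{s^{-1-\nu}}{\Gamma(1+\nu)}\sum_{j\ge0}\frac{M_j\,(-s)^j}{(-\nu)_j},\tag{4.3}$$

where the sum is entire in $s$ for $d\ge3$. At $s=i\phi+0$ this is the equal time correlator in canonical gauge.

In $sl(N)$, the matrix element $\langle-{\rm hw}|(z-H)^{-1}|{\rm hw}\rangle$ is proportional to $1/\det(z-H)$. This gives the same series with $\nu=-N$, up to normalisation. So the continuation from $sl(N)$ converges on our solution, and its sum is our correlator.

To find the QNM, take first $Q=\bar Q=E$ and write $G=\int dk\,e^{ik\phi}G_k(t)$. On the circle, the sum over images restricts $k$ to integers. From (3.3),

$$G_k(t)=\int dE\,\varrho_\nu(E)\,\bar\varrho_\nu(E+k)\,e^{-i\Omega_k(E)t},\qquad \Omega_k(E)=P(E)+\bar P(E+k).\tag{4.4}$$

For large real $\omega$ the equation $\Omega_k(E)=\omega$ has a single real root, and the correlator in frequency space is proportional to $\varrho_\nu\bar\varrho_\nu/\Omega_k'$ at that root. This is a meromorphic function of $E$, so we can list the singularities on all sheets.

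- The continued correlator has branch points at the critical values of $\Omega_k$. Its remaining singularities are the QNM

$$\omega=-2\pi iT(h+n)+\bar P(E_*+k),\qquad \omega=-2\pi iT(h+n)+P(\bar E_*-k),\tag{4.5}$$

and their complex conjugates. Here $E_*$ and $\bar E_*$ run over the solutions of (4.2) and of its barred version.

No pole is cancelled, because the densities have no zeros. For general $Q,\bar Q$ the poles again sit at $E=E_*$ or $\bar E=\bar E_*$, now on the curve $\omega=P(E)+\bar P(\bar E)$, $k=\bar Q(\bar E)-Q(E)$.

Some of the frequencies (4.5) may have positive imaginary part, but they cause no instability. Restricted to a bounded band of frequencies, (4.4) is the Fourier transform of an integrable function, so it tends to zero as $t\to\infty$. The growing modes found in [6] occur when $Q$ has an imaginary coefficient, which is outside our real form.

### 4.1 The spin 4 black hole

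Let $P=\bar P=E+\mu E^3$ with $\mu>0$. By parity $\mu_1=0$. Writing $E_*=-is_n$, the QNM are

$$\omega_n=\pm\big(k+\mu k^3-3\mu s_n^2k\big)-i\big(2\pi T(\Delta+2n)+3\mu s_nk^2\big),\tag{4.6}$$

where $s_n$ is any root of $s-\mu s^3=\pi T(\Delta+2n)$ with ${\rm Re}\,s>0$.

To see which of them appear at late times, set

$$E=u-\tfrac k2,\qquad b=1+\tfrac34\mu k^2,\qquad u_0=\sqrt{b/3\mu},\qquad \gamma_k=\tfrac43bu_0 .$$

Then $\Omega_k=2(bu+\mu u^3)$, and at $u=\xi-is$ its imaginary part is $-2s(b-\mu s^2+3\mu\xi^2)$. This is negative for $0<s\le u_0$.

For $t>0$ we lower the contour in (4.4) to $s=u_0$. By (4.1), the vertical sides at $|\xi|\to\infty$ contribute $O(|\xi|^{2\nu-2})$, and only finitely many poles are crossed. On the new contour

$$\Omega_k=-i\gamma_k-6i\mu u_0\xi^2+2\mu\xi^3 .$$

If no pole lies on it, Laplace's method gives

$$G_k(t)=-2\pi i\!\!\sum_{0<s<u_0}\!\!{\rm Res}\;+\;\varrho_\nu\big(-iu_0-\tfrac k2\big)\,\varrho_\nu\big(-iu_0+\tfrac k2\big)\sqrt{\frac{\pi}{6\mu u_0t}}\;e^{-\gamma_kt}\big(1+O(t^{-1})\big).\tag{4.7}$$

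The last term comes from the branch point, and its coefficient is nonzero.

At $k=0$ we have ${\rm Re}\,P=\xi(1+\mu\xi^2-3\mu s^2)$, so the poles in the strip lie on $\xi=0$. Along this segment $2(s-\mu s^3)$ increases from $0$ to $\gamma_0$. The residues therefore come from double poles at exactly those BTZ frequencies $-2\pi iT(\Delta+2n)$, $n\ge0$, for which $2\pi T(\Delta+2n)<\gamma_0$.

- The relaxation rate at zero momentum is

$$\Gamma=\begin{cases}2\pi\Delta T,&T<T_c,\\[2pt] \dfrac{4}{3\sqrt{3\mu}},&T>T_c,\end{cases}\qquad T_c=\frac{2}{3\pi\Delta\sqrt{3\mu}} .\tag{4.8}$$

Above $T_c$ the decay is $t^{-1/2}e^{-\Gamma t}$, with a rate independent of the temperature. Below $T_c$ the rate does not depend on $\mu$, so no expansion of $\Gamma$ in $\mu$ can reveal the transition.

### 4.2 Making contact with earlier results

For $P=\bar P=E$ and $\beta=2\pi$, (4.2) gives $E_*=-i(h+n)$ with $n\ge0$. Take $\nu=\lambda$, $\omega=E+\bar E$ and $k'=\bar E-E$. The poles are then at

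$$\omega\pm k'+i(1+\lambda+2n)=0,$$

with $k'$ related to $k$ by the algebraic equation $k=\bar Q(\bar E)-Q(E)$. This is the quantisation condition of [6].

Next take the formal spin 3 solution, with $\beta=2\pi$ and $P=E+\mu(E^2-{\rm tr}H^2)$. By (2.9) the whole system of holonomy conditions reduces to the single equation

$$\int d\sigma_0(y)\,\sqrt{1+4\mu^2\,{\rm tr}H^2+2\mu y/\pi}=1,$$

understood as a series in $\mu$. The first even moments of $y/2\pi$ are

$$v=\frac{1-\lambda^2}{12},\qquad \frac{v(7-3\lambda^2)}{20},\qquad \frac{v(31-18\lambda^2+3\lambda^4)}{112}.$$

They give

$${\rm tr}H^2=v\Big[1+\tfrac13(4-\lambda^2)\mu^2+\tfrac13(4-\lambda^2)(7-\lambda^2)\mu^4+\dots\Big].$$

This is the spin 2 charge of [4], as listed in eq. (2.6) of [10], for $\tau=i$ and $\alpha=-\mu$.

To first order, the formal expansion of (3.8) is $\Lambda(z)=\Lambda_{\rm BTZ}(P(z))-\mu z$. Thus $\varrho_\nu(E)=(1-\nu\mu E)\,\varrho_{\nu,\rm BTZ}(P(E))$. Using $g_{\rm BTZ}\propto\sinh^{-\Delta}(\phi/2)$, we find for $Q=E$

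$$\frac{g(0,\phi)}{g_{\rm BTZ}(0,\phi)}=1+i\mu\,\Delta(\Delta+1)\,\frac{3\sinh\phi-\phi\,(2+\cosh\phi)}{12\sinh^2(\phi/2)}+O(\mu^2).$$

This is the holomorphic part of the first order correlator of [8–10].

Finally, $\Phi(y)\to\log(1+e^y)$ as $\lambda\to0$, and $\Phi(y)/(1-\lambda^2)\to-\frac12\log(1-e^y)$ for $y<0$ as $\lambda\to1$. So the integrand of (2.11) interpolates between those of $c$ complex fermions and $c/2$ complex bosons, the two free theories used in [4].

## 5 Final remarks

Viewing the highest weight connection as a Schrödinger operator has given the charges, the free energy, the boundary correlator and the QNM of $hs(\lambda)$ black holes at finite chemical potentials. It has also shown which ensembles admit a real, thermal solution.

Several questions remain. We have worked with boundary correlators and have not decided whether individual bulk modes are smooth at the radius where the expansion of [6] becomes singular. This appears to require the behaviour of $U$ at large $x$. Our non-existence statement concerns admissible connections, so it does not exclude complex saddles for the pure spin 3 ensemble. It would also be interesting to derive (2.11) and (4.1) in the dual CFT, and to understand why the distribution function of [18] appears.

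## A Conventions and quoted results

The algebra $hs(\lambda)\oplus\mathbb C$ is the enveloping algebra of $[V^2_m,V^2_n]=(m-n)V^2_{m+n}$ at

$$(V_0^2)^2-\tfrac12\{V^2_1,V^2_{-1}\}=\tfrac14(\lambda^2-1).$$

The trace is normalised by ${\rm tr}\,1=1$ and vanishes on $V^s_m$ for $s\ge2$. Only $W_2,\dots,W_n$ contribute to ${\rm tr}\,H^n$. The symbol $(a)_j$ is the ascending Pochhammer symbol.

We use two facts about the Weyl function of $-\partial_r^2+l(l+1)/r^2+\mathcal V(r)$, with $l=\lambda-\frac12$ and $\mathcal V$ real and smooth on $[0,\infty)$. Both can be found in section 3 of [20].

**(F1)** Along the imaginary axis, $m_\lambda$ divided by its value for $\mathcal V=0$ tends to 1. That is, $\Lambda(z)-\log(-z)\to0$.

**(F2)** If two potentials agree near $r=0$, their Weyl functions differ by $O(e^{-a\sqrt{|z|}})$ along the imaginary axis, for some $a>0$.

## B Existence of the connection

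Let $\varepsilon$ have odd degree and positive leading coefficient, with $\int E\,d\sigma=0$. In this appendix $\Lambda$, $m_\nu$ and $\varrho_\nu$ are *defined* by (3.8), (3.5) and (3.9). We show that they come from a potential.

**A contour identity.** Denote the quantities for $U=0$ by a superscript $0$. Thus

$$\varrho^0_\nu=\frac{\theta(E)E^\nu}{\Gamma(1+\nu)^2},\qquad \chi^0_\nu=j_\nu(zx)\equiv{}_0F_1(;1+\nu;-zx).$$

Set

$$M(z)=\frac{m_\nu}{m_\nu^0}=\exp\Big(\nu\int\frac{\theta(E)-\sigma(E)}{E-z}\,dE\Big),\qquad \eta(E)=\frac1\pi{\rm Im}\,M(E+i0).$$

The function $\theta-\sigma$ has zero integral, and it decays exponentially together with its derivative. So $M-1=O(z^{-2})$ at infinity, uniformly up to the real axis. At the origin $M=O(|z|^{-\nu})$.

It follows that $\eta$ is integrable and is $O(e^{-|\varepsilon(E)|})$ at infinity. Also $\varrho_\nu-\varrho_\nu^0=O(E^{\nu-2})$ as $E\to+\infty$, while $\varrho_\nu$ decays exponentially as $E\to-\infty$.

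Suppose $a_1,a_2$ are real entire functions and $a_1m^0_\nu+a_2$ is bounded at infinity. By Cauchy's theorem, the jump of $(a_1m_\nu^0+a_2)(M-1)$ across $\mathbb R$ integrates to zero:

$$\int a_1\,(\varrho_\nu-\varrho^0_\nu)\,dE=-\int a_2\,\eta\,dE .\tag{B.1}$$

**The kernel.** From now on $\nu=\lambda$ and $j=j_\lambda$. Define

$$F(x,y)=\int j(Ex)\,j(Ey)\,(\varrho_\lambda-\varrho_\lambda^0)\,dE .$$

For $E>0$ we have $|j(Ex)|\le C(Ex)^{-\lambda/2-1/4}$, and each $x$ derivative costs a factor $\sqrt E$ at large $E$. So $F$ is $C^2$ for $x,y>0$, and $K_xF=K_yF$.

For $y\le x$ the free Green function is

$$j(zy)\big[\lambda^{-1}x^{-\lambda}j_{-\lambda}(zx)+m^0_\lambda\,j(zx)\big]=2(xy)^{-\lambda/2}I_\lambda(2\sqrt{-zy})\,K_\lambda(2\sqrt{-zx}),$$

with $I_\lambda,K_\lambda$ the modified Bessel functions. It is bounded as $z\to\infty$, so (B.1) gives

$$F(x,y)=x^{-\lambda}N(x,y)\quad(y\le x),\qquad N(x,y)=-\frac1\lambda\int j_{-\lambda}(Ex)\,j(Ey)\,\eta(E)\,dE .\tag{B.2}$$

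The function $N$ is entire in both variables. Since $M-1=O(z^{-2})$, we have $\int\eta=0$ and hence $N(0,0)=0$.

For the conjugate data $M^c(z)=M(-z)$. Therefore $\eta^c(E)=-\eta(-E)$ and $N^c(x,y)=-N(-x,-y)$.

Let $\hat p(E)=\int j(Ex)p(x)x^\lambda dx$ be the Hankel transform, which is unitary onto $L^2(\varrho_\lambda^0)$. For nonzero $p\in L^2(x^\lambda dx)$ of bounded support,

$$\langle p,(1+F)p\rangle=\int|\hat p|^2\varrho_\lambda\,dE>0 .\tag{B.3}$$

**The potential.** Consider the Gelfand–Levitan equation

$$L(x,y)+F(x,y)+\int_0^xL(x,w)F(w,y)\,w^\lambda dw=0,\qquad y\le x .\tag{B.4}$$

Put $L(x,xu)=x^{-\lambda}\ell(x,u)$. By (B.2) the equation becomes $(1+B_x)\ell=-N(x,xu)$, where

$$(B_x\ell)(u)=xu\int_0^1N(xu,xuv)\,\ell(uv)\,v^\lambda dv+x\int_u^1N(xv,xu)\,\ell(v)\,dv .$$

The operator $B_x$ gains one derivative, so it is compact on each $C^n[0,1]$. It is entire in $x$, and $B_0=0$. By the analytic Fredholm theorem, $\ell$ is meromorphic in $x\in\mathbb C$ and smooth in $u$.

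There are no poles at $x>0$, by (B.3). There are none at $x<0$ either, because $B_{-x}=B_x^c$ and (B.3) also holds for the conjugate data. Hence

$$U(x)=(1+2x\partial_x)\,\ell(x,1)\tag{B.5}$$

is meromorphic on $\mathbb C$ and real analytic on $\mathbb R$, with $U(0)=0$. As $\ell^c(x,u)=-\ell(-x,u)$, the conjugate data give the potential $-U(-x)$, as required.

**The eigenfunctions.** Let $p$ be $C^2$ up to the origin. Two integrations by parts give

$$K_x\!\int_0^x\!Lp\,w^\lambda dw-\int_0^x\!L\,(Kp)\,w^\lambda dw=\int_0^x\!\big[(K_x-K_w)L\big]p\,w^\lambda dw-U(x)p(x),\tag{B.6}$$

where $L=L(x,w)$ and the boundary terms at $w=x$ add up to (B.5).

Apply $K_x-K_y+U(x)$ to (B.4) and use (B.6) with $p=F(\cdot,y)$. One finds that $(K_x-K_y+U)L$ solves the homogeneous version of (B.4), so it vanishes. Then (B.6) with $p=j(E\,\cdot)$ shows that

$$\chi_\lambda(E,x)=j(Ex)+x\int_0^1\ell(x,u)\,j(Exu)\,u^\lambda du$$

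is the regular solution of (3.2).

**The spectral measure.** Work on a bounded interval $(0,X)$. By (B.4), the kernel of $(1+L)(1+F)-1$ vanishes below the diagonal. The same then holds for $(1+L)(1+F)(1+L^T)-1$. This operator is symmetric, so it is zero. By (B.3), the map

$$\mathcal U:\ p\mapsto\int\chi_\lambda(E,x)\,p(x)\,x^\lambda dx=\widehat{(1+L^T)p}$$

extends to an isometry from $L^2(x^\lambda dx)$ into $L^2(\varrho_\lambda)$.

We claim that $\mathcal U$ is onto. The Volterra operator $1+L^T$ is invertible, so the range contains $\hat p$ for every $p$ of bounded support. Take $p=e^{-x/s}$ truncated at $X$, with $s>0$ small. As $X\to\infty$,

$$\hat p\to\Gamma(1+\lambda)\,s^{1+\lambda}e^{-sE}\quad\text{in }L^2(\varrho_\lambda).$$

On $E\ge1$ this follows from $\varrho_\lambda\le C\varrho_\lambda^0$ and unitarity of the Hankel transform. On $E\le1$ it follows by dominated convergence, since $|\hat p|\le Ce^{s|E|}$. These exponentials span a dense subspace, by uniqueness of the Laplace transform. This proves the claim.

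Thus $\mathcal U^{-1}E\,\mathcal U$ is a self-adjoint extension of $H$, initially defined on smooth functions with compact support in $[0,\infty)$. Its spectrum is continuous. If a boundary condition were needed at infinity, all extensions would have discrete spectrum. So none is needed, the extension is unique, and $\varrho_\lambda dE$ is the spectral measure of $H$.

The Weyl function of $H$ and our $m_\lambda$ both preserve the upper half plane and have the same measure. They can differ only by a linear function. By (3.6) the difference tends to zero along the imaginary axis, so they coincide. The same argument applies to $H^c$.

## C The short distance series

For either sign of $\nu$ and small $s>0$, the series of the incomplete gamma function gives

$$\int\frac{e^{-sE}\varrho_\nu^0(E)}{E-z}\,dE=e^{-sz}m_\nu^0(z)-\frac{s^{-\nu}}{\Gamma(1+\nu)}\sum_{j\ge0}\frac{(-sz)^j}{(-\nu)_{j+1}} .$$

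The left side is bounded at infinity, so (B.1) applies with $a_1=e^{-sz}$.

Cauchy's formula gives $M=1+\int\eta\,dE/(E-z)$. By (3.6), its expansion coefficients are the $M_j$ of section 4, so $\int E^j\eta\,dE=-M_{j+1}$. Integrating $a_2\eta$ term by term and adding $\int e^{-sE}\varrho^0_\nu\,dE=s^{-1-\nu}/\Gamma(1+\nu)$, we obtain (4.3).

The series for $a_2$ is dominated by a function of exponential type $|s|$, while $\eta=O(e^{-|\varepsilon|})$. This justifies the term by term integration. It also shows that the sum in (4.3) converges for all $s$ when $d\ge3$, and for $|s|<\beta$ when $d=1$.
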